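\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\eqdef{\stackrel{\text{def}}{=}}
\newcommand{\st}{\mathrel{}\middle|\mathrel{}}
\newcommand{\bdc}{\operatorname{\underline{dc}}}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\IMM}{IMM}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\corank}{corank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A Hodge obstruction for the determinant]
{A Hodge obstruction for\\ the orbit closure of the determinant}
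\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68Q17 (14C30, 14M12)}

\begin{document}

\begin{abstract}
  We show that if a polynomial is a limit of $m\times m$ determinants of affine
  forms, and if its singular locus has codimension at least five, then the Hodge
  filtration on the cohomology of the complement of its zero set stops at~$m$.
  It follows that the $n\times n$ permanent has border determinantal complexity
  at least $n^2-n+1$ for every~$n\geq 3$, and that iterated matrix multiplication
  of width~$w\geq 3$ and degree~$d$ has determinantal complexity and border
  determinantal complexity exactly~$w(d-1)+1$.
\end{abstract}

\maketitle

\section*{Introduction}

In the geometric complexity theory of Mulmuley and Sohoni~\cite{MS}, a polynomial
is proved hard by showing that it lies neither in the orbit of a determinant nor in
the boundary of this orbit. Hüttenhain and Lairez~\cite{HL} found all the components
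of the boundary for the $3\times 3$ determinant. No such description is available
in large size, so one needs properties of determinants that survive an arbitrary
passage to the limit. We give such a property. It comes from Hodge theory, and it
is precise enough to yield exact values.

Let~$\cA_m$ be the vector space of $m\times m$ matrices whose entries are
polynomials of degree at most~$1$ in~$\bC[x_1,\dotsc,x_N]$, and let
\[ D_m \eqdef \left\{ \det A \st A\in\cA_m \right\} \subset \bC[x_1,\dotsc,x_N]_{\leq m}. \]
The \emph{determinantal complexity}~$\dc(f)$ of a polynomial~$f$ is the least~$m$
such that~$f\in D_m$. Its \emph{border determinantal complexity}~$\bdc(f)$ is the
least~$m$ such that~$f$ lies in the Zariski closure~$\overline{D_m}$. When~$f$ is a
form of degree~$d\leq m$ and~$N<m^2$, the inequality~$\bdc(f)\leq m$ means
that~$x_0^{m-d}f$, with~$x_0$ a new variable, is in the orbit closure
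of~$\det_m$.

We consider the two standard complete families. The first is the
permanent~$\per_n$ of the generic $n\times n$ matrix. The second is iterated matrix
multiplication. For~$d\geq 2$ and a tuple of positive
integers~$\mathbf w=(w_1,\dotsc,w_{d-1})$, put~$w_0=w_d=1$,
$|\mathbf w| = w_1+\dotsb+w_{d-1}$, and
\[ \IMM_{\mathbf w} \eqdef X_d \dotsm X_2 X_1, \]
where the~$X_i$ are generic matrices of size~$w_i\times w_{i-1}$ in disjoint sets of
variables. We write~$\min\mathbf w$ for the least of~$w_1,\dotsc,w_{d-1}$.

\begin{theorem}\label{theo:main}
  The following holds over~$\bC$.
  \begin{itemize}[leftmargin=4ex]
    \item For every~$n\geq 3$,
      \[ \bdc(\per_n) \geq n^2-n+1. \]
    \item Let~$f=\IMM_{\mathbf w_1}+\dotsb+\IMM_{\mathbf w_r}$, where the summands
      have disjoint sets of variables and~$\sum_k \min\mathbf w_k\geq 3$. Then
      \[ \bdc(f)=\dc(f)=1+|\mathbf w_1|+\dotsb+|\mathbf w_r|. \]
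      In particular, iterated matrix multiplication of constant width~$w\geq 3$ and
      degree~$d$ has both complexities equal to~$w(d-1)+1$.
  \end{itemize}
\end{theorem}

Both statements come from one inequality. For a nonconstant
$f\in\bC[x_1,\dotsc,x_N]$, let~$U(f)\subset\bC^N$ be the open set where~$f\neq 0$, and
let~$\Sing(f)$ be the common zero set of~$f$ and its first partial derivatives. The
cohomology of~$U(f)$ carries Deligne's Hodge filtration~$F$, and we define the
\emph{level} of~$f$ as
\[ \ell(f) \eqdef \max\left\{ p \st F^pH^j(U(f),\bC)\neq 0 \text{ for some } j\right\}. \]

\begin{theorem}\label{theo:level}
  If~$\Sing(f)$ is empty or has codimension at least~$5$ in~$\bC^N$, then
  $\bdc(f)\geq \ell(f)$.
\end{theorem}

In~\S\ref{sec:levels} we compute the levels. For the permanent this rests on a single
symmetry, which has no fixed point on the relevant variety. In~\S\ref{sec:bound} we
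prove Theorem~\ref{theo:level}, with no assumption on the way the limit is reached.

The bound~$n^2/2$ for the permanent is due to Mignon and Ressayre~\cite{MR} for~$\dc$
and to Landsberg, Manivel and Ressayre~\cite{LMR} for~$\bdc$. Ju~\cite{Ju} recently
obtained $\bdc(\per_n)\geq\lceil 2(n-2)(n-3)/3\rceil+1$, and Yabe~\cite{Yabe}
had the bound~$(n-1)^2+1$ for exact representations with real coefficients.
In small size, $\dc(\per_3)=7$ \cite{Gre,ABV} and $\dc(\per_4)=15$~\cite{She4},
and Hofmann~\cite{Hof} proved the lower bounds $20$, $23$ and~$26$
on~$\dc(\per_n)$ for~$n=5$, $6$ and~$7$. For these three sizes
Theorem~\ref{theo:main} gives $21$, $31$ and~$43$, and it does so for~$\bdc$.
For~$n=4$ it raises the bound on~$\bdc$ from~$8$ to~$13$.
For iterated matrix multiplication, the order of growth~$wd$ was known~\cite{CM}.
Two extreme cases of Theorem~\ref{theo:main} are already known, and
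Lempers~\cite{Lem} proves both: the value~$\bdc(\per_3)=7$, and the case of a sum of
products of~$d$ variables, where all widths equal~$1$.

Our bound for the permanent is not the best one asymptotically, and it cannot be
improved by Theorem~\ref{theo:level} alone, since~$\ell(f)\leq N$. A cubic bound is
proved in~\cite{OAI}, and superpolynomial bounds have been announced for~$n$ beyond
an unspecified threshold (see \cite[\S1.1.1]{Ju}). However, with its stated constant,
the cubic bound stays below Ju's up to~$n=10^7$ \cite[\S1.3.1]{Ju}. Among the explicit
bounds in the literature known to us, Theorem~\ref{theo:main} is thus the strongest
for~$\bdc(\per_n)$ when~$4\leq n\leq 10^7$, and for~$\dc(\per_n)$
when~$5\leq n\leq 10^7$.

Theorem~\ref{theo:level} is a statement of Chevalley--Warning type. Over a field
with~$q$ elements, if~$A(x)$ never has corank~$2$ or more, then the kernel line
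of~$A(x)$ partitions the zeros of~$\det A$ into affine spaces of dimension at
least~$N-m$, so their number is divisible by~$q^{N-m}$. The parallel between such
congruences and the Hodge filtration goes back to Deligne (see~\cite{DD}), and their
behaviour under specialization was studied by Esnault~\cite{Esn}. The use of the
singular locus to exclude corank~$2$ is due to von zur Gathen~\cite{vzG}, see
also~\cite{ABV}. Kernel vectors are used to bound~$\bdc$ through polar degrees
in~\cite{She,OAI}, through linear subspaces in~\cite{Ju}, and through vector fields
preserving the residue form in~\cite{Lem}. The last of these is the closest to our
argument.

\section{Computation of the levels}
\label{sec:levels}

Varieties are reduced and separated, but they may be reducible. Cohomology has
coefficients in~$\bC$. We use the following facts on mixed Hodge
structures~\cite[Chapters~3--6]{PS}. The functors~$\Gr_F^p$ are exact, and
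$\Gr^p_F H^j_c(Y)=0$ for~$p<0$. If~$Z\subset Y$ is closed, then
\begin{equation}\label{eq:les}
  \dotsb\to H^j_c(Y\setminus Z)\to H^j_c(Y)\to H^j_c(Z)\to H^{j+1}_c(Y\setminus Z)\to\dotsb
\end{equation}
is an exact sequence of mixed Hodge structures, natural in the pair~$(Y,Z)$.
If~$\cE\to Y$ is a vector bundle of rank~$r$, then
\begin{equation}\label{eq:thom}
  \Gr_F^p H^j_c(\cE)\simeq \Gr_F^{p-r}H^{j-2r}_c(Y).
\end{equation}
If~$Y$ is smooth of pure dimension~$N$, then~$F^{j+1}H^j(Y)=0$, and
$\Gr_F^pH^j(Y)$ is dual to~$\Gr_F^{N-p}H_c^{2N-j}(Y)$.

For a variety~$Y$, let
\[ \lambda(Y)\eqdef \min\left\{ p \st \Gr^p_FH^j_c(Y)\neq 0 \text{ for some } j\right\}, \]
which is finite unless~$Y$ is empty. By duality,
\begin{equation}\label{eq:dual}
  \ell(f)=N-\lambda(U(f)).
\end{equation}

\begin{lemma}\label{lem:bundle}
  Let~$\cE$ be a vector bundle of rank~$r$ over a nonempty variety~$Y$, and
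  let~$\cE'$ be a subbundle of rank~$r'<r$. Then
  $\lambda(\cE\setminus\cE')=\lambda(Y)+r'$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:thom}, $\lambda(\cE')=\lambda(Y)+r'<\lambda(\cE)$. So
  for~$p\leq\lambda(\cE')$, the sequence~\eqref{eq:les} gives isomorphisms
  $\Gr_F^pH_c^{j}(\cE')\simeq\Gr_F^pH^{j+1}_c(\cE\setminus\cE')$ for all~$j$.
\end{proof}

For a variety~$Y$ with an automorphism~$g$ of finite order, let
\[ \tau(Y)\eqdef\sum_j(-1)^j\Tr\left(g^* \st \Gr^0_FH^j_c(Y)\right). \]
By~\eqref{eq:les}, $\tau(Y)=\tau(Z)+\tau(Y\setminus Z)$ for every $g$-stable closed
subset~$Z$.

\begin{lemma}\label{lem:trace}
  If~$Y$ is projective and~$g$ has no fixed point on~$Y$, then~$\tau(Y)=0$.
\end{lemma}

\begin{proof}
  Assume first that~$Y$ is smooth. Then~$\Gr_F^0H^j(Y)=H^j(Y,\mathcal O_Y)$. The
  connected components that are not stable under~$g$ do not contribute to the trace.
  The other ones contribute~$0$ by the holomorphic Lefschetz formula~\cite{AB}.

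  In general, we argue by induction on the dimension. Let~$Z$ be the singular locus
  of~$Y$. By functorial resolution~\cite[Chapter~3]{Kol}, there is a smooth projective
  variety~$Y'$ with an action of~$g$ and an equivariant morphism~$\rho:Y'\to Y$ which
  is an isomorphism over~$Y\setminus Z$, with~$\rho^{-1}(Y\setminus Z)$ dense. Thus
  \[ \tau(Y)=\tau(Y')-\tau(\rho^{-1}(Z))+\tau(Z). \]
  The three varieties on the right are projective. They map equivariantly to~$Y$, so
  they have no fixed point. The first is smooth and the other two have smaller
  dimension than~$Y$, so all three terms vanish.
\end{proof}

\begin{lemma}\label{lem:per}
  For every~$n\geq 2$, $\ell(\per_n)=n^2-n+1$.
\end{lemma}

\begin{proof}
  For a matrix~$R$ of size~$(n-1)\times n$, let~$c_j(R)$ be the permanent of the
  matrix obtained by deleting the $j$th column. Let~$V$ be the set of all~$R$ such
  that some~$c_j(R)$ is nonzero. Expanding along the last row gives
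  $\per_n=\sum_jx_{nj}\,c_j(R)$, where~$R$ consists of the first~$n-1$ rows.
  Therefore~$U(\per_n)$ is the complement of a subbundle of rank~$n-1$
  in~$V\times\bC^n$, and by Lemma~\ref{lem:bundle},
  \[ \lambda(U(\per_n))=\lambda(V)+n-1. \]

  The~$c_j$ are linear in each row, so they define a closed subvariety
  \[ W\eqdef\left\{c_1=\dotsb=c_n=0\right\}\subset P\eqdef(\bP^{n-1})^{n-1}. \]
  No row of a matrix in~$V$ is zero. Projectivizing the rows one at a time, we factor
  the map~$V\to P\setminus W$ into~$n-1$ maps, each of which is the complement of the
  zero section in a line bundle. By Lemma~\ref{lem:bundle} again,
  $\lambda(V)=\lambda(P\setminus W)$. In view of~\eqref{eq:dual}, it remains to show
  that~$\lambda(P\setminus W)=0$.

  Let~$\sigma$ be the cyclic shift of the~$n$ coordinates of~$\bP^{n-1}$, and let~$g$
  be the automorphism of~$P$ given by
  \[ g(r_1,\dotsc,r_{n-1})\eqdef(\sigma r_{n-1},\sigma r_1,\dotsc,\sigma r_{n-2}). \]
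  It is induced by a permutation of the rows and a permutation of the columns, so it
  has finite order and it preserves~$W$. At a fixed point of~$g$ we have
  $r_i=\sigma^{i-1}r_1$ for all~$i$ and~$r_1=\sigma^{n-1}r_1$. Since~$\sigma^n=1$, this
  forces~$\sigma r_1=r_1$. So all the~$r_i$ are equal to
  $[1:\zeta:\dotsb:\zeta^{n-1}]$, for some $n$th root of unity~$\zeta$. For the matrix
  with these rows, $c_j$ is~$(n-1)!$ times a power of~$\zeta$, which is not zero.
  Hence~$g$ has no fixed point on~$W$, and~$\tau(W)=0$ by Lemma~\ref{lem:trace}.

  On the other hand~$\tau(P)=1$, because~$H^j(P,\mathcal O_P)=0$ for~$j>0$. It follows
  that~$\tau(P\setminus W)=1$. In particular~$\Gr_F^0H^j_c(P\setminus W)$ is nonzero
  for some~$j$.
\end{proof}

Note that~$\ell(\per_2)=3$ while~$\dc(\per_2)=2$. The singular locus of~$\per_2$ has
codimension~$4$, so the number~$5$ in Theorem~\ref{theo:level} cannot be lowered.

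\begin{lemma}\label{lem:imm}
  Let~$f=\IMM_{\mathbf w_1}+\dotsb+\IMM_{\mathbf w_r}$, where the summands have
  disjoint sets of variables, and let~$m=1+\sum_k|\mathbf w_k|$. Then
  $\dc(f)\leq m\leq\ell(f)$, and~$\Sing(f)$ has codimension at
  least~$2\sum_k\min\mathbf w_k$.
\end{lemma}

\begin{proof}
  The upper bound is the classical construction of Valiant~\cite{Val}. We can
  write~$f=a(I-D)^{-1}b$, where~$D$ is a strictly lower triangular matrix of
  size~$m-1$ whose nonzero blocks are the inner matrices~$X_2,\dotsc,X_{d-1}$ of the
  summands, the column~$b$ holds their first matrices, and the row~$a$ holds their last
  ones. Then
  \[ f=\det\begin{pmatrix}0&a\\-b&I-D\end{pmatrix}. \]

  We turn to the singular locus. Consider one summand~$\IMM_{\mathbf w}$, and let
  $p_i=X_i\dotsm X_1$ and~$s_i=X_d\dotsm X_{i+1}$, with~$p_0=s_d=1$. For~$0<i<d$, these
  are a column and a row of length~$w_i$. The derivatives with respect to the entries
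  of~$X_i$ all vanish if and only if~$p_{i-1}=0$ or~$s_i=0$. Take a point where this
  holds for every~$i$. Then~$p_{d-1}=0$. Let~$i$ be the least index with~$p_i=0$.
  Since~$p_{i-1}\neq 0$, we have~$s_i=0$. Let~$j$ be the largest index with~$s_j=0$,
  so that~$1\leq i\leq j\leq d-1$. The point satisfies
  \[ p_{i-1}\neq0,\quad X_ip_{i-1}=0,\qquad s_{j+1}\neq 0,\quad s_{j+1}X_{j+1}=0. \]
  The first two conditions involve only~$X_1,\dotsc,X_i$ and define a set of
  codimension~$w_i$. The last two involve only~$X_{j+1},\dotsc,X_d$ and define a set of
  codimension~$w_j$. So the critical locus of~$\IMM_{\mathbf w}$ has codimension at
  least~$2\min\mathbf w$. The locus~$\Sing(f)$ is contained in the product of the
  critical loci of the summands, and the claim on its codimension follows.

  It remains to bound the level. For a variety~$Y$, let
  \[ \chi(Y)\eqdef\sum_{j,p}(-1)^j\dim\Gr_F^pH_c^j(Y)\,u^p\in\mathbb Z[u]. \]
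  This polynomial is additive by~\eqref{eq:les} and multiplicative by the Künneth
  formula. With the notation of Lemma~\ref{lem:bundle},
  $\chi(\cE\setminus\cE')=(u^r-u^{r'})\chi(Y)$. Put~$z=u^{-1}$, and for a
  subvariety~$Y$ of an affine space~$\bC^M$, call~$u^{-M}\chi(Y)$ its \emph{density}.

  Over the locus~$p_{i-1}\neq 0$, the condition~$X_ip_{i-1}=0$ defines a subbundle of
  corank~$w_i$ in the trivial bundle of matrices~$X_i$. By induction on~$i$, the
  locus~$p_{d-1}\neq0$ has density~$\prod_{i=1}^{d-1}(1-z^{w_i})$ in the space of
  tuples~$(X_1,\dotsc,X_{d-1})$. So the locus~$p_{d-1}=0$ has density
  \[ \beta_{\mathbf w}\eqdef 1-\prod_{i=1}^{d-1}(1-z^{w_i}), \]
  a polynomial in~$z$ of degree~$|\mathbf w|$. Now~$f$ is a linear form in the entries
  of the last matrices of the summands, and its coefficients are the entries of the~$r$
  vectors~$p_{d-1}$. Thus~$U(f)$ is the complement of a subbundle of corank~$1$ in a
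  trivial bundle, over the locus where these vectors are not all zero. Therefore
  \[ u^{-N}\chi(U(f))=(1-z)\left(1-\beta_{\mathbf w_1}\dotsm\beta_{\mathbf w_r}\right). \]
  The right-hand side has degree exactly~$m$ in~$z$. So~$u^{N-m}$ occurs
  in~$\chi(U(f))$, whence~$\lambda(U(f))\leq N-m$, and~$\ell(f)\geq m$
  by~\eqref{eq:dual}.
\end{proof}

\section{The level does not exceed the size}
\label{sec:bound}

Let~$f\in\overline{D_m}$ be a nonconstant polynomial such that~$\Sing(f)$ is empty or
has codimension at least~$5$, and let~$X\subset\bC^N$ be its zero set. We approach~$f$
by determinants along a curve. The approximating matrices may diverge and their
kernels need not have a useful limit, so we never try to define them on~$X$. Instead, we
embed the middle cohomology of~$X$ in the cohomology of the variety of kernel lines over
the punctured curve.

Say that~$A\in\cA_m$ is \emph{transverse} if the following two conditions hold:
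\begin{enumerate}[(a)]
  \item for every~$r\geq 1$, the set of all~$x\in\bC^N$ with~$\corank A(x)\geq r$ is
    empty or has dimension at most~$N-r^2$;
  \item the~$m$ equations~$A(x)v=0$ have independent differentials at each of their
    solutions in~$\bC^N\times\bP^{m-1}$.
\end{enumerate}

\begin{lemma}\label{lem:curve}
  There are a smooth irreducible affine curve~$C$, a point~$0\in C$, and a morphism
  $t\mapsto A_t$ from~$C^*=C\setminus\{0\}$ to~$\cA_m$, such that every~$A_t$ is
  transverse and the function~$\det A_t(x)$ extends to a regular function~$\Phi(x,t)$
  on~$\bC^N\times C$ with~$\Phi(x,0)=f(x)$.
\end{lemma}

\begin{proof}
  We first check that the transverse matrices contain a dense open
  subset~$\cA^\circ$ of~$\cA_m$. In suitable coordinates, the evaluation map
  $(A,x)\mapsto A(x)$ from~$\cA_m\times\bC^N$ to~$\bC^{m\times m}$ is a projection. So
  the pairs~$(A,x)$ with~$\corank A(x)\geq r$ form a subvariety of codimension~$r^2$,
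  and~(a) holds for a general~$A$ by the fiber dimension theorem. Likewise, the
  equations~$A(x)v=0$ define a subbundle of corank~$m$ in the trivial bundle with
  fiber~$\cA_m$ over~$\bC^N\times\bP^{m-1}$. This subbundle is smooth, and~(b) holds for
  a general~$A$ by generic smoothness of its projection to~$\cA_m$.

  Let~$\overline\cA$ be the projective completion of~$\cA_m$, and let~$\Gamma$ be the
  closure in~$\overline\cA\times\overline{D_m}$ of the graph of~$\det$ on~$\cA^\circ$.
  It is irreducible, and its projection to~$\overline{D_m}$ is proper and dominant, hence
  surjective. Choose a point of~$\Gamma$ above~$f$ and an irreducible curve in~$\Gamma$
  that contains this point and meets the graph, which is open in~$\Gamma$. Normalize
  the curve and let~$0$ be a preimage of the chosen point. After removing finitely many
  points other than~$0$, the curve is affine and all its points except
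  possibly~$0$ map to the graph.
\end{proof}

Let~$\cX\subset\bC^N\times C$ be the zero set of~$\Phi$. It is an affine variety of pure
dimension~$N$, and its fiber over~$0$ is~$X$. Let~$\cX^*=\cX\setminus X$ and
\[ \Sigma\eqdef\left\{(x,t)\in\bC^N\times C^* \st \corank A_t(x)\geq2\right\}\subset\cX^*. \]
In general~$\Sigma$ is not empty. The next lemma shows that it goes to infinity when~$t$
tends to~$0$. It is the only place where the hypothesis on~$\Sing(f)$ is used for this
family.

\begin{lemma}\label{lem:closed}
  The set~$\Sigma$ is closed in~$\cX$.
\end{lemma}

\begin{proof}
  It is closed in~$\cX^*$, so we have to show that its closure does not meet~$X$. We may
  assume that~$m\geq 2$. The matrices of corank at least~$2$ form an irreducible
  subvariety of codimension~$4$ in the smooth variety~$\bC^{m\times m}$. So every
  irreducible component~$\Sigma'$ of~$\Sigma$ has dimension at least~$(N+1)-4$. Suppose
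  that the closure of~$\Sigma'$ meets~$X$. Their intersection is locally cut out
  in this closure by one equation, so it has dimension at least~$N-4$.

  The adjugate of~$A_t(x)$ is zero on~$\Sigma$. By Jacobi's formula, $\Phi$ and all
  the~$\partial\Phi/\partial x_i$ vanish on~$\Sigma$, hence on its closure. The
  intersection above is therefore a nonempty subset of~$\Sing(f)$ of codimension at
  most~$4$ in~$\bC^N$, which is a contradiction.
\end{proof}

Consider now the variety of kernel lines
\[ \cY^*\eqdef\left\{(x,t,[v])\in\bC^N\times C^*\times\bP^{m-1} \st A_t(x)v=0\right\}. \]
By condition~(b), it is smooth of pure dimension~$N$. The projection~$\cY^*\to\cX^*$ is
proper. It is an isomorphism over~$\cX^*\setminus\Sigma$, where Cramer's rule gives its
inverse. By Lemma~\ref{lem:closed}, the sets~$\cX^*$ and~$\cX\setminus\Sigma$ form an
open cover of~$\cX$. Gluing~$\cY^*$ and~$\cX\setminus\Sigma$
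along~$\cX^*\setminus\Sigma$, we obtain a variety~$\cY$ and a morphism
\[ \pi:\cY\to\cX, \]
which is proper because properness is local on the target. By construction, $X$ is a
closed subvariety of~$\cY$ and its complement is~$\cY^*$.

\begin{lemma}\label{lem:vanish}
  $H^j_c(\cY)=0$ for~$j<N$.
\end{lemma}

\begin{proof}
  We use three standard results on perverse sheaves.
  \begin{enumerate}[(i)]
    \item On a hypersurface of dimension~$N$ in a smooth variety, the shifted constant
      sheaf~$\bC[N]$ is perverse~\cite[\S5.1]{Dim04}.
    \item Let~$\pi$ be a proper morphism whose source is smooth of pure dimension~$N$.
      Assume that for every~$k\geq 0$, the points with a fiber of dimension~$k$ form a
      set of dimension at most~$N-2k$. Then~$R\pi_*\bC[N]$ is
      perverse~\cite[\S4.2]{dCM}.
    \item If~$K$ is a perverse sheaf on an affine variety, then its hypercohomology with
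      compact supports vanishes in negative degrees. This is Artin's
      theorem~\cite[\S5.2]{Dim04}.
  \end{enumerate}

  Let~$K=R\pi_*\bC_{\cY}[N]$. Perversity can be checked on an open cover.
  Over~$\cX\setminus\Sigma$, the morphism~$\pi$ is an isomorphism, so~$K$ is perverse
  there by~(i). Over~$\cX^*$, the fiber of~$\pi$ at a point of corank~$r$
  is~$\bP^{r-1}$. By condition~(a), these points form a set of dimension at most
  \[ N+1-r^2\leq N-2(r-1), \]
  so~$K$ is perverse there by~(ii). Thus~$K$ is perverse on the affine variety~$\cX$.
  Since~$\pi$ is proper, $H^j_c(\cY)=H_c^{j-N}(\cX,K)$, and~(iii) concludes.
\end{proof}

\begin{lemma}\label{lem:fibers}
  $\lambda(\cY^*)\geq N-m$.
\end{lemma}

\begin{proof}
  Project~$\cY^*$ to~$C^*\times\bP^{m-1}$. The fiber over~$(t,[v])$ is the solution set
  of the system~$A_t(x)v=0$, which consists of~$m$ affine equations in the~$N$
  unknowns~$x$. Stratify~$C^*\times\bP^{m-1}$ by finitely many locally closed
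  subvarieties~$S$, so that on each of them a coordinate of~$v$ does not vanish, the
  ranks of the system and of its linear part are constant, and a fixed minor of the
  linear part realizes its rank. By Cramer's rule, the preimage of~$S$ is either empty
  or isomorphic to~$S\times\bC^r$, with~$r\geq N-m$. By~\eqref{eq:thom}, every such
  preimage has~$\lambda\geq N-m$. Repeated use of~\eqref{eq:les} gives the same bound
  for their union.
\end{proof}

\begin{lemma}\label{lem:top}
  $F^{m+1}H^N(U(f))=0$.
\end{lemma}

\begin{proof}
  The groups~$H_c^{N-1}(\bC^N)$ and~$H^N_c(\bC^N)$ are zero, so~\eqref{eq:les} gives an
  isomorphism of mixed Hodge structures~$H^{N-1}_c(X)\simeq H_c^N(U(f))$. For the
  pair~$(\cY,X)$, it gives the exact sequence
  \[ H_c^{N-1}(\cY)\to H_c^{N-1}(X)\to H_c^N(\cY^*), \]
  whose first term is zero by Lemma~\ref{lem:vanish}. Hence~$H_c^N(U(f))$ embeds
  in~$H^N_c(\cY^*)$. By Lemma~\ref{lem:fibers}, $\Gr_F^pH_c^N(U(f))=0$ for~$p<N-m$.
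  By duality, $\Gr_F^pH^N(U(f))=0$ for~$p>m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:level}]
  Let~$m=\bdc(f)$. We show that~$F^{m+1}H^j(U(f))=0$ for every~$j$. This is clear
  for~$j\leq m$. It also holds for~$j>N$, because~$U(f)$ is affine and so has no
  cohomology in these degrees.

  Assume that~$m<j\leq N$, and let~$L\subset\bC^N$ be a general affine subspace of
  dimension~$j$. The restriction~$f|_L$ is not constant, and it is again a limit of
  $m\times m$ determinants of affine forms. By Bertini's theorem, $L$ is transverse to
  the smooth variety~$X\setminus\Sing(f)$. So~$\Sing(f|_L)=\Sing(f)\cap L$, and this set
  is empty or has codimension at least~$5$ in~$L$. Lemma~\ref{lem:top}, applied
  to~$f|_L$, gives
  \[ F^{m+1}H^j(U(f)\cap L)=0. \]
  The set~$U(f)$ is the complement of a hypersurface in~$\bP^N$. By the
  Zariski--Lefschetz theorem of Hamm and Lê \cite[Chapter~1, \S6]{Dim92}, the pair
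  formed by~$U(f)$ and its general linear section of dimension~$j$ is $j$-connected.
  So the restriction map~$H^j(U(f))\to H^j(U(f)\cap L)$ is injective. It preserves the
  Hodge filtration, and therefore~$F^{m+1}H^j(U(f))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  For~$n\geq 3$, the locus~$\Sing(\per_n)$ has codimension at least~$5$, by a result of
  von zur Gathen~\cite[\S2]{vzG}. Theorem~\ref{theo:level} and Lemma~\ref{lem:per} give
  $\bdc(\per_n)\geq n^2-n+1$.

  Let now~$f$ be as in the second statement, and let~$m=1+\sum_k|\mathbf w_k|$. By
  Lemma~\ref{lem:imm}, $\Sing(f)$ has codimension at least~$6$. The same lemma and
  Theorem~\ref{theo:level} give
  \[ m\leq\ell(f)\leq\bdc(f)\leq\dc(f)\leq m, \]
  so all these numbers are equal.
\end{proof}

\end{document}
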